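# Ghost free gauges in Yang–Mills theory.

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Faddeev–Popov ghosts decouple in the axial and light cone gauges, and Bentín has argued that they stop doing so when the gauge is fixed with two light cone vectors. We decide the question for every translation invariant local gauge of a compact semisimple group, expanded around zero fields. The gauge may be nonlinear, mix colours and contain any number of derivatives. A local redefinition makes the ghosts free, to all orders in the derivative expansion, if and only if the gauge is $n\cdot A+\Phi=0$, with $\Phi$ covariant, up to a local field dependent gauge transformation. For linear algebraic gauges we also obtain a sum of squares formula, which shows that the determinant itself is field independent only in the axial case. For a simple group, the ghosts of the two vector gauge decouple on exactly two of its $2^{\dim\mathfrak g}$ branches.

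**PACS: 11.15.-q; 11.15.Bt; 12.38.Bx**

---

The absence of ghosts is the main attraction of the gauges $n\cdot A=0$ [1, 2, 3, 4]. Its price is a pole $1/(n\cdot k)$ and the loss of manifest Lorentz invariance. It is natural to ask whether another gauge keeps the advantage without the price.

The literature answers one gauge at a time. Bentín [5] took the two vector gauge fixing term $(n\cdot A)(m\cdot A)$ of [6], found a field dependent Faddeev–Popov matrix, and concluded that ghosts do not decouple. Quadratic gauges [7] and colour mixing algebraic gauges [8] have also been studied. In flow gauges [9] the ghost loops vanish when the ghost propagator is retarded. We know of no general converse to the decoupling in axial gauges.

Field dependence of the matrix does not settle the question, since it may disappear on the gauge surface or after a redefinition of the ghosts. We allow for both possibilities and obtain a necessary and sufficient condition. The main idea is that free ghosts force the residual gauge transformations to form a field independent Lie algebra, and that this algebra is rigid.

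There are four sections. The first sets up the BRST algebra and defines decoupling. The second constructs a family of ghost free gauges. The third shows that there are no others, first for the operator (way A) and then for the determinant (way B), and treats the two vector gauge. The last contains the conclusions.

## 1. BRST operator and local gauges.

Let $\mathfrak g=\bigoplus_j\mathfrak g_j$ be compact semisimple, with simple factors $\mathfrak g_j$, and let the space-time dimension be $D\ge2$. By *fields* we mean $A_\mu$ and, optionally, matter fields $\varphi$ in a finite dimensional representation. With the ghost $c$, the BRST operator is

$$
sA_\mu=\partial_\mu c+[A_\mu,c],\qquad s\varphi=-c\cdot\varphi,\qquad sc=-\tfrac12[c,c],\qquad s^2=0. \tag{1}
$$

Give weight one to $A$, $\varphi$ and $\partial$, and weight zero to $c$. A *local function* is a formal series, with constant real coefficients, in the generators $\partial^IA_\mu$, $\partial^I\varphi$, $\partial^Ic$, where $I$ is a multi-index. We write $O(w)$ for terms of weight at least $w$.

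A *local operator* is a series $\sum_I a_I\partial^I$ whose coefficients are matrices of even local functions of the fields. It is invertible exactly when its weight zero term is an invertible matrix.

A *gauge* is an even $\mathfrak g$-valued local function $F$ of the fields, with no constant term. Its Faddeev–Popov operator is defined by

$$
sF=Mc .
$$

Let $M_0(\partial)$ be $M$ at zero fields. We require $\det M_0\neq0$, so that there is a ghost propagator. No Lorentz or colour symmetry is assumed. The Lorenz, Coulomb, maximal Abelian, flow and axial gauges all belong to this class.

Let $\mathcal I$ be the ideal generated by the components of all $\partial^IF$, with infinite sums allowed. The sign $\approx$ means equality modulo $\mathcal I$, that is, on the gauge surface.

**Definition.** A gauge is *ghost free* if there are invertible local operators $P$, $S$ and a field independent operator $K$ such that

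$$
PMS\approx K. \tag{2}
$$

In the presence of $\delta(F)$, this says that a local linear redefinition of $c$ and $\bar c$ makes the action $\int\bar cMc$ free. The usual argument for the axial gauge is the case $P=S=1$. Allowing infinite series in $P$ and $S$ makes the definition easier to satisfy, so it strengthens every non decoupling statement below.

**Observation (change of generators):** Replace each generator by a series with the same parity and ghost number and no terms of lower weight. If the linear, weight preserving part of this substitution is invertible, the new series are again free generators. Indeed, modulo $O(w)$ the algebra is finite dimensional and the ideal of the generators is nilpotent. The substitution is onto modulo the square of that ideal. Hence it is onto, and so bijective.

## 2. One base vector.

Choose a nonzero vector $n_j^\mu$ for each simple factor, and let $n^\mu$ act on $\mathfrak g_j$ as the number $n_j^\mu$. For simple $\mathfrak g$ this is an ordinary vector, of any signature.

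Call a $\mathfrak g$-valued local function $\Phi$ of the fields *covariant* if $s\Phi=[\Phi,c]$. Such functions are built from the field strength $G_{\mu\nu}$, the matter fields and their covariant derivatives.

Let $g=e^\ell$, where $\ell$ is any even $\mathfrak g$-valued local function of the fields with no constant term. Define

$$
F_{n,\Phi,g}=g^{-1}(n\cdot A+\Phi)g+g^{-1}\,n\cdot\partial g,\qquad c^g=g^{-1}cg+g^{-1}sg. \tag{3}
$$

### 2.1 Ghost decoupling.

The combination $n\cdot A+\Phi$ transforms like $n\cdot A$, so

$$
sF_{n,\Phi,g}=n\cdot\partial\,c^g+[F_{n,\Phi,g},c^g]. \tag{4}
$$

Since $c^g=c+O(1)$ is linear in $c$, we have $c=Sc^g$ with $S$ invertible. For $F=E\,F_{n,\Phi,g}$, with $E$ any invertible local operator, (4) gives

$$
E^{-1}MS\approx n\cdot\partial. \tag{5}
$$

All these gauges are therefore ghost free. For example, $n\cdot A+\lambda G_{12}=0$ has $M\approx n\cdot\partial$ exactly.

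## 3. Arbitrary gauges.

### 3.1 Ghost non decoupling: way A.

**Theorem 1.** *A gauge $F$ is ghost free if and only if $F=E\,F_{n,\Phi,g}$ for some $n$, some covariant $\Phi$, some $g$ as in (3), and some invertible local operator $E$.*

Section 2 proves sufficiency. For necessity, assume (2). Composing $P$ and $S$ with the inverses of their values at zero fields, we may suppose that both equal $1$ at zero fields. Then $K=M_0$.

Let $\mathcal J$ be the ideal generated by all $\partial^IF$ and $\partial^IsF$. Let $\mathcal R$ be the algebra of local functions modulo $\mathcal J$. Both $s$ and $\partial_\mu$ act on $\mathcal R$. With $\hat c=S^{-1}c$, equation (2) gives

$$
M_0\hat c=0,\qquad M_0\,s\hat c=0\qquad\text{in }\mathcal R. \tag{6}
$$

**Step 1. The leading term is axial.**

Let $\phi,\psi$ be polynomial solutions of $M_0\phi=0$. Set the fields to zero and put $c=\theta_1\phi+\theta_2\psi$, with anticommuting constants $\theta_1,\theta_2$. This evaluation annihilates $\mathcal J$. It sends $s\hat c$ to $-\theta_1\theta_2B(\phi,\psi)$, where

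$$
B(\phi,\psi)=[\phi,\psi]+\text{bilinear terms containing derivatives}.
$$

By (6), $B(\phi,\psi)$ is again a polynomial solution.

Let $V_r$ be the space of degree $r$ parts of solutions of degree at most $r$. We have shown that

$$
[V_r,V_{r'}]\subset V_{r+r'}. \tag{7}
$$

Write $F=L^\mu A_\mu+\lambda\varphi+O(2)$, with constant matrices $L^\mu$ and $\lambda$. Then $M_0=L^\mu\partial_\mu+O(2)$, and

$$
V_0=\mathfrak g,\qquad V_1=\{a_\mu x^\mu:\ L^\mu a_\mu=0\}.
$$

By (7), $V_1$ is a $\mathfrak g$-module. The $\mathfrak g_j$ are inequivalent and absolutely irreducible, so $V_1=\bigoplus_j\mathfrak g_j\otimes W_j$ for some spaces $W_j$ of linear forms.

Suppose some $W_j$ contained every linear form. Since $[\mathfrak g_j,\mathfrak g_j]=\mathfrak g_j$, (7) would put every homogeneous $\mathfrak g_j$-valued polynomial in some $V_r$. But the scalar operator $\det M_0(\partial)$ annihilates every solution. Its lowest order part would then annihilate every homogeneous polynomial, which is impossible.

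Each $W_j$ is therefore proper. The codimension of $V_1$ is at most $\dim\mathfrak g$, so each $W_j$ is a hyperplane, the annihilator of a vector $n_j$. It follows that $L^\mu=E_0n^\mu$ with $E_0$ invertible.

Choose linear coordinates $(t,x^i)$ with all $n_j^t\ne0$, and rescale so that $n_j^t=1$. After multiplying $F$ by a constant matrix and conjugating $P$ accordingly, we have

$$
F=n\cdot A+\lambda\varphi+O(2),\qquad n\cdot\partial=\partial_t+n^i\partial_i. \tag{8}
$$

We call the directions $x^i$ transverse.

**Step 2. The residual algebra is field independent.**

By (8), we may use $\partial^IF$ and $\partial^IsF$ as generators in place of $\partial^IA_t$ and $\partial^I\partial_tc$. Thus $\mathcal R$ is freely generated by $\partial^IA_i$, $\partial^I\varphi$ and the transverse derivatives $\partial_\perp^Ic$. A second change of generators replaces the last of these by $\partial_\perp^I\hat c$.

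Dividing by $\partial_t+n^i\partial_i$ order by order, we can write

$$
M_0=U_1(\partial)\big(\partial_t-H(\partial_\perp)\big),\qquad H=-n^i\partial_i+O(2),
$$

with $U_1$ invertible. Then (6) becomes

$$
\partial_t\hat c=H\hat c,\qquad \partial_t\,s\hat c=H\,s\hat c. \tag{9}
$$

In these generators, $\partial_t$ and $\partial_i$ preserve the degree in the fields. The field dependent part $Y$ of $s\hat c$ therefore satisfies $\partial_tY=HY$ by itself.

Write the lowest weight term of $Y$ in momentum space. Its coefficients are polynomials in the unconstrained momenta $p_1,\dots,p_r$ of $r\geq1$ fields and in the transverse momenta of two ghosts. At lowest weight, $\partial_t-H$ multiplies each coefficient by

$$
p_{1t}+\dots+p_{rt}+\text{a linear function of transverse momenta}.
$$

This polynomial is nonzero, so $Y=0$. Consequently

$$
s\hat c=-\tfrac12\{\hat c,\hat c\}, \tag{10}
$$

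where $\{\ ,\ \}$ is an antisymmetric, field independent, bidifferential bracket in the transverse variables. It obeys the Jacobi identity because $s^2=0$. By (9), $H$ is a derivation of it.

Define its symbol, a formal power series in $p$ and $q$, by

$$
\{Xe^{px},Ye^{qx}\}=C(p,q)(X,Y)\,e^{(p+q)x},\qquad X,Y\in\mathfrak g.
$$

Then $C(0,0)$ is the bracket of $\mathfrak g$.

**Step 3. The residual algebra is rigid.**

The next lemma is a translation invariant version of the rigidity of current algebras due to Lecomte and Roger [10]. We prove the form that we need, using two standard facts.

* Whitehead's lemma: $H^1(\mathfrak g,V)=0$ for every finite dimensional module $V$.
* For compact simple $\mathfrak g$, the equivariant bilinear maps $\mathfrak g\times\mathfrak g\to\mathfrak g$ are the multiples of the bracket, except for $\mathfrak{su}(N)$ with $N\ge3$. There one has exactly one more independent map, the traceless part $X*Y$ of $(XY+YX)/2i$ [11].

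**Lemma 1.** *There is a matrix series $U(q)$ with $U(0)=1$ such that $U(p+q)\,C(p,q)(X,Y)=[U(p)X,U(q)Y]$.*

*Proof.* The Jacobi identity at momenta $(0,0,q)$ says that $\rho(X)=C(0,q)(X,\cdot)$ is a representation of $\mathfrak g$. The lowest order term of $\rho-\mathrm{ad}$ is a 1-cocycle. By Whitehead's lemma, conjugation with a suitable $U(q)$ removes it. Repeating this, we arrange that $\rho=\mathrm{ad}$.

The Jacobi identity at momenta $(0,p,q)$ now says that $C(p,q)$ is equivariant. It therefore does not mix simple factors. On each factor,

$$
C(p,q)(X,Y)=\sigma(p,q)[X,Y]+\alpha(p,q)\,X*Y,
$$

with $\sigma$ symmetric and $\sigma(0,q)=1$. The second term occurs only for $\mathfrak{su}(N)$, $N\geq3$.

To eliminate $\alpha$, apply the Jacobi identity to $ix,iy,iz$, with $x,y,z$ real, diagonal and traceless. All commutators vanish, and we are left with

$$
\sum_{\rm cyclic}\alpha(p,q)\,\alpha(p+q,r)\Big((xyz)_0-\tfrac1N\mathrm{tr}(xy)\,z\Big)=0, \tag{11}
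$$

where the subscript $0$ denotes the traceless part.

Taking $x=y=z=\mathrm{diag}(1,-1,0,\dots,0)$ shows that the three coefficients in (11) sum to zero, because $N\ne2$. The terms $(xyz)_0$ thus cancel. Taking $x=y\neq0$ orthogonal to $z\neq0$ then gives $\alpha(p,q)\alpha(p+q,r)=0$. Power series have no zero divisors, so $\alpha=0$.

Next apply the Jacobi identity to $X,Y,X$ with $[[X,Y],X]\neq0$. For $\tau=\log\sigma$ it gives

$$
\tau(p,q)+\tau(p+q,r)=\tau(q,r)+\tau(p,q+r).
$$

Put $b_i(p)=\partial\tau(p,r)/\partial r_i\,|_{r=0}$. Differentiating in $r$ at zero, we find

$$
\frac{\partial\tau(p,q)}{\partial q_i}=b_i(p+q)-b_i(q).
$$

Taking the curl in $q$ shows that the curl of $b$ is constant. It vanishes at the origin because $\tau$ is symmetric. Hence $b=d\beta$ with $\beta(0)=0$. Since $\tau(p,0)=0$,

$$
\tau(p,q)=\beta(p+q)-\beta(p)-\beta(q).
$$

A last transformation with $U=e^{-\beta}$ makes $\sigma=1$. ∎

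Replace $\hat c$ by $U(\partial_\perp)\hat c$. This makes the bracket in (10) pointwise, and it conjugates $H$ without changing its linear term. The derivation property now reads

$$
H(p+q)[X,Y]=[H(p)X,Y]+[X,H(q)Y].
$$

Since $H(0)=0$, setting $p=0$ shows that $H(q)$ is a scalar on each factor. That scalar is then additive, hence linear, so $H=-n^i\partial_i$ exactly. We have obtained, in $\mathcal R$,

$$
\hat c=c+O(1),\qquad s\hat c=-\tfrac12[\hat c,\hat c],\qquad n\cdot\partial\,\hat c=0. \tag{12}
$$

**Step 4. Cohomology on the gauge surface.**

The operator $\nabla=s+[c,\cdot\,]$ on $\mathcal R\otimes\mathfrak g$ squares to zero. We compute its low cohomology by adapting the standard contractible pair argument [12, Section 8].

**Lemma 2.** *(a) Every $\nabla$-closed element of ghost number zero is the image of a covariant local function.*

*(b) If $\eta=O(w)$ has ghost number one and $\nabla\eta=O(w+1)$, then $\eta=\nabla\ell_w+O(w+1)$ for some $\ell_w=O(w)$.*

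*Proof.* Let $u$ denote the symmetrized transverse derivatives $\partial_{(i_1}\cdots\partial_{i_{r-1}}A_{i_r)}$, with $r\ge1$. Let $\chi$ denote a basis of the symmetrized covariant derivatives of $G_{\mu\nu}$ and $\varphi$, including the undifferentiated ones. We claim that

$$
\partial^IF,\quad u,\quad \chi,\quad \partial^IsF,\quad su,\quad c
$$

are free generators of the local functions.

It suffices to check their leading linear parts. The $\chi$ are coordinates on the matter jets and on the jets of $A$ modulo gradients $\partial_\mu\omega$. On gradients, $\partial^IF$ and $u$ give the derivatives of $n\cdot\partial\omega$ and the transverse derivatives of $\omega$. These are coordinates on the jets of $\omega$ modulo constants, because $n^t=1$. The same count applies to the ghost jets.

Thus $\mathcal R$, with its filtration by weight, is the algebra of series in $u,su,\chi,c$. On this algebra $s$ preserves weight, and $s\chi=-c\cdot\chi$.

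Let $\kappa$ be the odd derivation that sends $su$ to $u$ and annihilates the other generators. Then $\kappa\nabla+\nabla\kappa$ counts the factors $u$ and $su$. Every closed element is therefore, up to an exact one, a series in $\chi$ and $c$.

At each weight, such series form the Chevalley–Eilenberg complex of $\mathfrak g$ with coefficients in a finite dimensional module. Its closed elements in degree zero are covariant functions, which proves (a). Whitehead's lemma, applied to the weight $w$ part of $\eta$, proves (b). ∎

**Step 5. Construction of $g$ and $\Phi$.**

Both $c$ and $\hat c$ solve the Maurer–Cartan equation $s\gamma+\frac12[\gamma,\gamma]=0$. This equation is preserved by $\gamma\mapsto\gamma^h=h^{-1}\gamma h+h^{-1}sh$.

Suppose that $\hat c^{\,h}=c+\eta$ with $\eta=O(w)$. By (12), this holds for $h=1$ and $w=1$. The equation gives

$$
\nabla\eta=-\tfrac12[\eta,\eta]=O(w+1).
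$$

By Lemma 2(b), replacing $h$ by $he^{-\ell_w}$ makes $\eta=O(w+1)$. The infinite product converges in weight. We conclude that $\hat c=c^g$ in $\mathcal R$, for some $g=e^\ell$ with $\ell=O(1)$.

Choose a local function representing $\ell$, and put $\hat A=g^{-1}Ag+g^{-1}\partial g$. By (4) with $\Phi=0$, and by (12),

$$
s(n\cdot\hat A)=[n\cdot\hat A,\hat c]\qquad\text{in }\mathcal R.
$$

Hence $g(n\cdot\hat A)g^{-1}$ is $\nabla$-closed. By Lemma 2(a), it equals $-\Phi$ in $\mathcal R$ for some covariant $\Phi$.

This says that $F_{n,\Phi,g}\in\mathcal I$. In other words, $F_{n,\Phi,g}=E'F$ for a local operator $E'$.

At weight one, $\Phi$ contains only matter fields. Comparing the terms in $A$ with (8) shows that $E'=1+O(1)$. So $E'$ is invertible, and Theorem 1 is proved. ∎

**Corollary 1.** *In a ghost free gauge,*

$$
\det M_0(k)=v(k)\prod_j(n_j\cdot k)^{\dim\mathfrak g_j},\qquad v(0)\neq0.
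$$

*For $D\ge3$, no ghost free gauge is Lorentz invariant, even up to colour rotations.*

*Proof.* The formula is (5) at zero fields. The leading term of the gauge singles out finitely many lines $\mathbb Rn_j$. The connected Lorentz group preserves no finite nonempty set of lines when $D\geq3$. ∎

The axial poles are thus unavoidable. In particular, no nonlinear terms can make the Lorenz, Coulomb or flow gauge ghost free in the sense of (2).

**Corollary 2.** *Let $\mathfrak g$ be simple, with no matter fields. A gauge without derivatives, linear or not, is ghost free if and only if it is equivalent to $n\cdot A=0$.*

*Proof.* Let the gauge be ghost free, and choose coordinates with $n\cdot\partial=\partial_t$. By (8), we can solve the gauge condition as $A_t=-f(A_i)$, where $f=f_w+O(w+1)$ and $w\ge2$. Theorem 1 gives

$$
A_t+\Phi+(\partial_tg)g^{-1}\approx0.
$$

Evaluate this on $t$-independent fields with $A_i$ pure gauge, rescaled as $\epsilon A_i(\epsilon x)$. Then $\partial_tg=0$, $G_{ij}=0$, and $G_{it}=D_iA_t$ is of order $\epsilon^{w+1}$. So $\Phi$ is of order $\epsilon^{w+1}$ too, and $f_w(A_i)=0$.

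A pure gauge field can take any value at a point, so $f_w=0$. By induction $f=0$. The converse is Section 2. ∎

**Observation (ghost scattering):** Definition (2) has a direct physical meaning. Take $\mathfrak g$ simple, no matter fields, and $F=A_t+O(2)$. On the gauge surface the ghost equation is $\partial_tc=\mathcal Hc$, where $\mathcal H=O(2)$ involves only transverse derivatives of $c$. The gauge is ghost free exactly when the evolution across every compactly supported $A_i$ equals the free evolution, order by order in the derivative expansion.

One direction follows from (9), since there $\hat c=c$ outside the support. For the other, let $\mathcal H_w$ be the lowest field dependent term. Equality of the evolutions gives $\int\mathcal H_w\,dt=0$. The algebraic Poincaré lemma in $t$ [12, Section 4], with transverse derivatives treated as separate fields, gives $\mathcal H_w=\partial_tS_{w-1}$ coefficient by coefficient. The substitution $c=(1+S_{w-1})c'$ removes this term without changing $c$ outside the support. Iterating yields (2).

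### 3.2 Ghost non decoupling: way B.

A determinant could be constant although the operator is not free. For linear algebraic gauges we exclude this directly, without formal series.

Let $F=L^\mu A_\mu$, with arbitrary real colour matrices $L^\mu$. In a constant field on the gauge surface, the ghost mode $e^{ikx}$ contributes the factor

$$
\Delta_k(A)=\det\!\big(1+(iL\cdot k)^{-1}L^\mu\,\mathrm{ad}A_\mu\big)
$$

to $\det M/\det M_0$. Here $k$ is any real momentum with $L\cdot k$ invertible.

Choose linear coordinates with $k=(1,0,\dots,0)$, and put $Z^i=(L^0)^{-1}L^i$. The gauge condition is $A_0=-Z^iA_i$. Therefore

$$
\Delta_k=\det\Big(1-i\sum_iT_{Z^i}(A_i)\Big),\qquad T_Z(X)=Z\,\mathrm{ad}X-\mathrm{ad}(ZX).
$$

Let $e_a$ be orthonormal for the product $\langle X,Y\rangle=-\mathrm{tr}(\mathrm{ad}X\,\mathrm{ad}Y)$. Put $f_a=\mathrm{ad}\,e_a$ and $\|Z\|^2=\mathrm{tr}\,Z^TZ$.

**Theorem 2.** *For every such $k$,*

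$$
\sum_{i,a}\frac{\partial^2\Delta_k}{\partial(A_i^a)^2}\bigg|_{A=0}=-\frac12\sum_{i,a}\big\|[f_a,Z^i]\big\|^2. \tag{13}
$$

*Hence $\Delta_k$ is constant on the gauge surface if and only if $L^\mu=E_0n^\mu$ with $E_0$ invertible.*

*Proof.* The structure constants $f_{abc}$ are totally antisymmetric, and $\sum_af_a^2=-1$. Introduce the symmetric bilinear form

$$
\Omega(Z,Z')=Z_{ab}Z'_{cd}f_{ace}f_{bde}=-\sum_a\mathrm{tr}(Z^Tf_aZ'f_a).
$$

Expanding the commutators gives

$$
\tfrac12\sum_a\|[f_a,Z]\|^2=\|Z\|^2-\Omega(Z,Z). \tag{14}
$$

We also have

$$
\sum_a\mathrm{tr}\big(Zf_a\,\mathrm{ad}(Ze_a)\big)=-\sum_{a,b}\big\langle[e_a,e_b],[Ze_a,Ze_b]\big\rangle=-\Omega(Z,Z).
$$

Expanding the square of $T_Z$ therefore gives

$$
\sum_a\mathrm{tr}\big(T_Z(e_a)^2\big)=-\Omega(Z^T,Z)+2\Omega(Z,Z)-\|Z\|^2. \tag{15}
$$

Finally, $\mathrm{tr}\,T_Z(e_a)=\mathrm{tr}(Zf_a)$. Contract the Jacobi identity $f_{abe}f_{cde}=f_{ace}f_{bde}-f_{ade}f_{bce}$ with $Z_{ab}Z_{cd}$ to obtain

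$$
\sum_a\big(\mathrm{tr}\,T_Z(e_a)\big)^2=\Omega(Z,Z)-\Omega(Z^T,Z). \tag{16}
$$

The second derivative of $\det(1-i\epsilon T)$ at $\epsilon=0$ is $\mathrm{tr}(T^2)-(\mathrm{tr}\,T)^2$. Subtracting (16) from (15), and using (14), proves (13).

If $\Delta_k$ is constant, every $Z^i$ commutes with every $f_a$. Each $Z^i$ is then a scalar on each simple factor, so $L^\mu=E_0n^\mu$. Conversely, in that case $T_{Z^i}=0$ and $\Delta_k=1$. ∎

**Observation (no cancellation between modes):** Put the theory in a periodic box and keep any finite nonempty set of modes with $L\cdot k$ invertible. In a non axial gauge, the normalized determinant on constant fields is a product of nonconstant polynomials. It is therefore nonconstant, and it vanishes at some complex value of the field. This zero persists when more modes are added. It also survives multiplication by the exponential of any polynomial counterterm.

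### 3.3 Two light cone base vectors.

The gauge condition of [5] is $F^a=[(n\cdot A^a)(m\cdot A^a)]^{1/2}=0$, with no sum over $a$. Here $n$ and $m$ are two independent null vectors, and we use the basis $e_a$.

This function has no power series at $A=0$, but its zero set is a union of $2^{\dim\mathfrak g}$ linear branches. On each branch, $n\cdot A^a=0$ for a chosen set of colours and $m\cdot A^a=0$ for the others. If $\Pi$ projects onto the chosen colours, the branch is the gauge

$$
L^\mu=\Pi\,n^\mu+(1-\Pi)\,m^\mu .
$$

Since $n$ and $m$ are not parallel, the matrices $Z^i$ commute with all $f_a$ exactly when $\Pi$ does. Theorems 1 and 2 give the same answer.

**Corollary 3.** *The ghosts decouple on a branch if and only if $\Pi$ projects onto an ideal of $\mathfrak g$. For simple $\mathfrak g$, they decouple on the two branches $n\cdot A=0$ and $m\cdot A=0$, and on no other.*

For $SU(3)$, the conclusion of [5] therefore holds on 254 branches and fails on two.

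As an example, take $SU(2)$ in the usual basis with structure constants $\epsilon_{abc}$. On the branch $n\cdot A^3=m\cdot A^1=m\cdot A^2=0$, the operator $M$ is block triangular and

$$
\Delta_k=1-\frac{(m\cdot A^3)^2}{(m\cdot k)^2}.
$$

In infinite volume, the ghost loops on these branches contain a scaleless integral over the momenta orthogonal to $n$ and $m$. Dimensional regularization sets this integral to zero, and so hides the field dependence that a mode cutoff exhibits.

## 4. Conclusions.

Among translation invariant local gauges of a compact semisimple group, the ghost free ones are exactly the gauges (3), up to an invertible local operator. Every one of them has a preferred direction and an axial pole. For linear algebraic gauges, formula (13) gives the same conclusion for the determinant, mode by mode.

The existence of a nilpotent BRST operator, which motivated [5], is independent of this question. The operator (1) is nilpotent in every gauge, and the gauge fixed light cone action is BRST invariant [4]. What decoupling constrains is the algebra of residual transformations, which by (12) must be an ordinary current algebra.

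Three limits of the results should be kept in mind.

* Theorem 1 concerns the expansion around zero fields with constant coefficients. It does not cover the Fock–Schwinger gauge, or unitary gauges around a Higgs vacuum.
* It does not classify cancellations of ghost loops that rely on a particular prescription or regulator, such as the retarded propagator of flow gauges. Our converse for the determinant itself is restricted to linear algebraic gauges.
* Semisimplicity cannot be dropped, since every linear gauge of the pure $U(1)$ theory is ghost free.
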